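\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\def\eps{\varepsilon}
\def\A{\mathcal A}
\def\Cnf{C^2_{\rm nf}(I)}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\LY}{LY}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Typical pairs for interval maps]{On typical pairs for $C^2$ interval maps and quadratic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37E05; Secondary: 37A40, 37C70}
\keywords{Li-Yorke pair, scrambled set, minimal set, conservative product, saddle-node cascade}

\begin{abstract}
Bruin and Jim\'enez L\'opez showed that Lebesgue typical pairs of a topologically mixing $C^3$ multimodal map with non-flat critical points and no Cantor attractor are Li-Yorke, and separate by at least half the length of the interval. We prove this for $C^2$ maps and show that the constant is optimal. For all $C^2$ maps with non-flat critical points we prove that measurable scrambled sets and minimal sets have measure zero, and that almost all Li-Yorke pairs separate by a uniform amount.

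We also construct two topologically mixing quadratic maps whose inducing times have tails as heavy as prescribed. The Cartesian square of the first is conservative, which disproves a conjecture of the same authors. Typical pairs of the second are Li-Yorke but have no dense orbit.
\end{abstract}

\maketitle

\section{Introduction}

Chaos in the sense of Li and Yorke \cite{LY} is a topological property, and it may be confined to a set that randomly chosen points never see. Its size for Lebesgue measure $\lambda$, and for the product measure $\lambda_2$ on pairs, was studied by Bruin and Jim\'enez L\'opez \cite{BJ}. Their setting is the class $C^k_{\rm nf}(I)$ of $C^k$ maps of a compact interval $I$ with finitely many critical points, all non-flat. (We use the numbering of the arXiv version of \cite{BJ}, and call the five theorems of its introduction A--E.)

\begin{definition}
A pair $(x,y)$ is \emph{Li-Yorke}, written $(x,y)\in\LY$, if
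$$
\liminf_n|f^n(x)-f^n(y)|=0<\limsup_n|f^n(x)-f^n(y)|.
$$
It belongs to $\LY_\eps$ if moreover the upper limit is at least $\eps$. A set is \emph{scrambled} if all pairs of distinct points in it are Li-Yorke. A point $x$ is \emph{approximately periodic} if for each $\eps>0$ some periodic point $p$ satisfies $\limsup_n|f^n(x)-f^n(p)|<\eps$.
\end{definition}

The central result, \cite[Theorem D]{BJ}, says that almost every pair is Li-Yorke if $f$ is $C^3$, topologically mixing, and has no Cantor attractor. The third derivative is used to control distortion along arbitrarily long orbits. Such control has been extended to unimodal maps of class $C^{2+\eta}$ \cite{To}, and Martens \cite{Ma} indicates that his unimodal distortion results hold in class $C^2$. For multimodal $C^2$ maps, the ergodic and Hopf decompositions are due to Lyubich \cite{Ly1}. Our first theorem removes the third derivative. We write $f_2=f\times f$, and \emph{acip} stands for absolutely continuous invariant probability.

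\begin{maintheorem}\label{A}
Let $f\in\Cnf$ be topologically mixing.
\begin{itemize}
\item[(a)] Suppose $f$ has no Cantor attractor. Then $(I,\lambda,f)$ is exact, $(I^2,\lambda_2,f_2)$ is ergodic, and for every sequence $(z_n)$ in $I$, almost every $y$ satisfies
$$
\liminf_n|f^n(y)-z_n|=0,\qquad \limsup_n|f^n(y)-z_n|\ge\diam(I)/2 .
$$
In particular, every $x$ forms a Li-Yorke pair with almost every $y$.
\item[(b)] If $f$ has an acip, then it has no Cantor attractor, and almost every pair has a dense orbit in $I^2$.
\end{itemize}
\end{maintheorem}

Part (b) requires knowing that Cantor attractors are null sets. Minimal sets were shown to be null, under various additional assumptions, in \cite{Ma,V,SV}. The $C^2$ case is left open in \cite[Remark 25]{BJ}. We settle it, together with the $C^2$ version of \cite[Theorem B]{BJ}.

\begin{maintheorem}\label{B}
If $f\in\Cnf$, then all minimal sets and all measurable scrambled sets have Lebesgue measure zero.
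\end{maintheorem}

The examples in \cite[Theorem E]{BJ} show that the statement on lower limits in Theorem~\ref{A} can fail when there is a Cantor attractor. The statement on upper limits has a version that needs no dynamical hypothesis.

\begin{maintheorem}\label{C}
For every $f\in\Cnf$ there is $\eps>0$ such that, for every sequence $(z_n)$, almost every $y$ is approximately periodic or satisfies $\limsup_n|f^n(y)-z_n|\ge\eps$. In particular $\lambda_2(\LY\setminus\LY_\eps)=0$.
\end{maintheorem}

What happens to Theorem~\ref{A}(b) without an acip? It is suggested in \cite{BJ} that typical pairs might be Li-Yorke without having dense orbits. Bruin and Oprocha \cite{BO} confirmed this for the discontinuous Manneville-Pomeau maps. A smooth version of their example shows that the constant in Theorem~\ref{A} cannot be improved, even for typical pairs.

\begin{maintheorem}\label{D}
There is a topologically mixing real analytic map, with two non-degenerate critical points and no Cantor attractor, such that $\limsup_n|f^n(x)-f^n(y)|=\diam(I)/2$ for almost every pair.
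\end{maintheorem}

This map has a parabolic fixed point. The question is more delicate when all periodic orbits are repelling. Let $k_\delta(x)$ be the least $n\ge1$ such that $f^n$ maps a neighborhood of $x$ diffeomorphically onto $(f^n(x)-\delta,f^n(x)+\delta)$. The inducing time $k_x$ of \cite[Theorem 21]{BJ}, defined near the critical set, satisfies $k_x\ge k_\delta(x)$ for some $\delta>0$. Conjecture 30 of \cite{BJ} states that $f_2$ is dissipative whenever $f$ is conservative, has no acip, and $\lambda\{k_x>s\}\ge1/\log s$. We show that no lower bound on the tail decides the matter, even in the quadratic family.

\begin{maintheorem}\label{E}
Let $\varphi(s)\to0$ as $s\to\infty$. There are two parameters $t$ for which $f(x)=x^2+t$ is topologically mixing on $I=[t,t^2+t]$, has only repelling periodic orbits, has neither a Cantor attractor nor an acip, and satisfies, for each $\delta>0$ and all large $s$,
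\begin{equation}\label{tail}
\lambda\{x:|x|<\delta,\ k_\delta(x)>s\}\ge\varphi(s).
\end{equation}
Moreover:
\begin{itemize}
\item[(a)] for the first parameter, $f_2$ is conservative (hence so is $f$), and almost every pair has a dense orbit in $I^2$;
\item[(b)] for the second, $f_2$ is not conservative, and almost every pair is Li-Yorke but has no dense orbit in $I^2$.
\end{itemize}
\end{maintheorem}

Part (a), with $\varphi(s)=1/\log s$, disproves the conjecture. Quadratic maps without an acip go back to Johnson \cite{Jo} and to Hofbauer and Keller \cite{HK}. We use a cascade of almost saddle-node bifurcations, as in \cite{Br}. That the length of such a cascade hardly affects the geometry is familiar from \cite{LYa}. The probabilistic idea behind (a) is that of Shepp's recurrent random walks with arbitrarily large steps \cite{Sh}: times of the form $a+Yb$, with $Y$ huge, behave like points $(a,b)$ of a planar lattice, however large $Y$ is.

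We do not determine which wild attractors have almost all pairs proximal, and we do not consider smoothness below $C^2$.

\section{Preliminaries}

\subsection{Interval maps and their attractors}
A critical point $c$ is \emph{non-flat} if $f(x)=f(c)\pm|\phi(x)|^\ell$ near $c$, where $\ell>1$ and $\phi$ is a diffeomorphism as smooth as $f$. As in \cite{BJ}, we enlarge the domain when pulling back intervals, so that $f(\partial I)\subset\partial I$. For multimodal maps, topological mixing means that every interval has an iterate equal to $I$. An \emph{attractor} is a closed invariant set whose basin has positive measure and which is minimal with this property.

An open set $V$ is \emph{nice} if the orbit of $\partial V$ never enters $V$. Its \emph{return domains} are the components of the domain of the first return map to $V$. The \emph{pull-back} of an interval $P\ni f^n(x)$ along $x$ is the sequence of components $P_i\ni f^i(x)$ of $f^{-(n-i)}(P)$. If $V$ is nice and $P$ is a component of $V$, then each $P_i$ with $i<n$ is disjoint from $V$ or lies in one return domain. If $n$ is the time of first entry or first return to $V$, then $P_0,\dots,P_{n-1}$ are pairwise disjoint. An interval $J$ is \emph{$\xi$-well inside} $T$ if both components of $T\setminus J$ have length at least $\xi|J|$.

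We collect the known results that we need.

\begin{proposition}\label{known}
Let $f\in\Cnf$.
\begin{itemize}
\item[(i)] There are no wandering intervals, and periodic orbits of large period are hyperbolic repelling \cite[Chapter IV]{MS}. If all periodic points in a compact set $X$ are hyperbolic repelling, then all pull-backs of an interval $P$ whose closure meets $X$ are uniformly small as $|P|\to0$ \cite[Proposition 7]{BJ}.
\item[(ii)] If such a set $X$ is forward invariant and contains no critical point, then $|Df^m|\ge2$ on $X$ for some $m$, and $\lambda(X)=0$ \cite{Mane,MS}.
\item[(iii)] Almost every point is asymptotically periodic, or its $\omega$-limit set is one of finitely many attractors. Each of these is a transitive cycle of intervals or a minimal Cantor set. If $f$ is topologically mixing, then either almost every orbit is dense and there is no Cantor attractor, or almost every orbit tends to a Cantor attractor \cite[Proposition 9 and the text following it]{BJ}.
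\item[(iv)] If $\lambda(E)>0$ and $E$ contains no asymptotically periodic point, then $f^n(E)\cap f^m(E)\neq\emptyset$ for some $n<m$ \cite[Theorem A]{BJ}.
\item[(v)] If $\omega(x)$ is conjugate to an adding machine, then $x$ is approximately periodic. Two approximately periodic points never form a Li-Yorke pair \cite[Propositions 31 and 6]{BJ}.
\end{itemize}
\end{proposition}

\subsection{Distortion results}
For intervals $J\subset T$, with $T\setminus J=T^-\cup T^+$, put $B(J,T)=|J||T|/(|T^-||T^+|)$. By \cite[Section IV.2]{MS}, there is a bounded function $\nu$, with $\nu(s)\to0$ as $s\to0$, such that whenever $f^n|_T$ is a diffeomorphism,
\begin{equation}\label{cross}
B(J,T)\le\exp\Big(\nu\big(\max_{i<n}|f^i(T)|\big)\sum_{i<n}|f^i(T)|\Big)\,B(f^n(J),f^n(T)).
\end{equation}
This gives the \emph{Koebe principle} \cite[Section IV.3]{MS}. If the sum in \eqref{cross} is at most $S$ and $f^n(J)$ is $\xi$-well inside $f^n(T)$, then $f^n|_J$ has distortion at most $\kappa(\xi,S)$, and $J$ is $\xi'(\xi,S)$-well inside $T$. For quadratic maps, which have negative Schwarzian derivative, no bound on the sum is needed.

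The next lemma is of a standard kind.

\begin{lemma}\label{transfer}
For each $\xi>0$ there is $C=C(\xi,f)$ with the following property. Let $P$ be a nice interval, let $n\ge0$ be minimal with $f^n(x)\in P$, and let $H\ni f^n(x)$ be an open interval $\xi$-well inside $P$. Let $J$ be the component of $f^{-n}(H)$ containing $x$. Then $f^n(J)$ contains a component of $H\setminus\{f^n(x)\}$, and for every Borel set $A$,
$$
\frac{\lambda(f^n(J)\setminus f^n(A))}{|f^n(J)|}\le C\,\frac{\lambda(J\setminus A)}{|J|}.
$$
\end{lemma}

\begin{proof}
The first assertion holds because $f^n(\partial J)\subset\partial H$. By non-flatness there is $C_0$ such that, for all intervals $T$,
\begin{equation}\label{nf}
\sup_T|Df|\le C_0|f(T)|/|T|.
\end{equation}
Let $H_i\subset P_i$ be the pull-backs of $H$ and $P$. The $P_i$ are pairwise disjoint, so at most $\#\Crit$ of them contain a critical point.

Suppose $H_{i+1}$ is $\zeta$-well inside $P_{i+1}$, and let $T$ be a component of $P_i\setminus H_i$. Then $|f(T)|\ge\zeta|f(H_i)|$. Applying \eqref{nf} to $T\cup H_i$ gives $|f(T)|\le C_0(1+1/\zeta)|f(T)||T|/|H_i|$. So $H_i$ is well inside $P_i$, with a constant depending only on $\zeta$.

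Between the critical indices the Koebe principle applies with $S=|I|$. Working backwards from $n$, we write $f^n|_J$ as a composition of boundedly many maps, each equal to $f$ or of bounded distortion. Estimates of the form \eqref{nf} are preserved under composition, so $\sup_J|Df^n|\le C|f^n(J)|/|J|$. Finally, $f^n(J)\setminus f^n(A)\subset f^n(J\setminus A)$.
\end{proof}

\section{Reaching the large scale}

In \cite{BJ}, density is carried to the large scale by an induced map on a critical neighborhood. We use one first entry into a gap of a hyperbolic set instead. The entry point may lie very close to the boundary of the gap, but then the orbit of that boundary supplies the expansion.

\begin{proposition}\label{large}
Let $f\in\Cnf$ and let $\A$ be a transitive cycle of intervals. There is $\rho>0$ with the following property. If $\lambda(A)>0$ and $\omega(x)=\A$ for all $x\in A$, then there are an interval $Q\subset\A$ of length $\rho$ and times $n_k\to\infty$ such that $\lambda(Q\setminus f^{n_k}(A))\to0$.
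\end{proposition}

\begin{proof}
There are infinitely many periods in $\A$. So we can choose a hyperbolic repelling periodic point $p$ in the interior of $\A$ that lies on no critical orbit. Its preimages are dense in $\A$, so it has a homoclinic orbit. The closure $\Lambda$ of this orbit is countable, forward invariant and free of critical points. By Proposition~\ref{known}(ii), it is hyperbolic.

Hence there are $\rho_0,\kappa>0$ such that every interval $T$ of length less than $\rho_0$ whose closure meets $\Lambda$ is mapped by some iterate, with distortion at most $\kappa$, onto an interval of length at least $\rho_0$. Indeed, take the first iterate of length at least $\rho_0$; the preceding lengths are dominated by a geometric series.

There are components $P_k\subset\A$ of the complement of $\Lambda$ that shrink to $p$, and they are nice. Let $x\in A$ be a density point, and let $y_k=f^{m_k}(x)$ be its first entry to $P_k$. Then $m_k\to\infty$. Let $T_k$ be the largest open interval in $P_k$ centered at $y_k$, and let $H_k$ be its middle half, which is $\frac12$-well inside $P_k$.

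The interval $J_k\ni x$ given by Lemma~\ref{transfer} shrinks to $x$, by Proposition~\ref{known}(i). So the density of $f^{m_k}(A)$ in $f^{m_k}(J_k)\subset T_k$ tends to $1$, and $|f^{m_k}(J_k)|\ge|T_k|/4$. As $T_k$ has an endpoint in $\Lambda$, a further iterate maps $f^{m_k}(J_k)$ with distortion at most $\kappa$ onto an interval of length at least $\rho=\rho_0/(4\kappa)$. Pass to a subsequence along which these intervals converge.
\end{proof}

\begin{theorem}\label{full}
If $f\in\Cnf$ is topologically mixing and has no Cantor attractor, then $\limsup_n\lambda(f^n(A))=|I|$ whenever $\lambda(A)>0$.
\end{theorem}

\begin{proof}
Almost every orbit is dense, so Proposition~\ref{large} applies with $\A=I$. Take $j$ with $f^j(Q)=I$. Then $\lambda(I\setminus f^{n_k+j}(A))\le\|Df^j\|_\infty\,\lambda(Q\setminus f^{n_k}(A))\to0$.
\end{proof}

\section{The measure of minimal sets}

We use two real bounds from the appendix of \cite{BJ}, both valid in $\Cnf$. A solenoidal set, and any point in it, is of \emph{Feigenbaum type} if all but finitely many of its renormalizations are period doublings. There is $\xi=\xi(f)>0$ such that the following hold.
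\begin{itemize}
\item[(R1)] If $\A$ is of Feigenbaum type, there are arbitrarily small nice intervals $T$ meeting $\A$ such that the convex hull of $\A\cap T$ is $\xi$-well inside $T$ \cite[Proposition 43]{BJ}.
\item[(R2)] The critical points not of Feigenbaum type have arbitrarily small interval neighborhoods $V_c$ such that $V=\bigcup V_c$ is nice and every return domain is $\xi$-well inside its component of $V$ \cite[Proposition 45]{BJ}, a refinement of \cite{CL}.
\end{itemize}
(It is assumed there that no critical point is periodic. This can be arranged without changing $f$ near a given infinite minimal set.)

We extend (R1) to all minimal sets. The choice of a last pull-back resembles that of a last child in \cite{KSS}, and the summation of lengths follows the treatment of non-central returns in \cite{To}.

\begin{lemma}\label{free}
Let $\A$ be an infinite minimal set containing a critical point. Then the conclusion of {\rm(R1)} holds for $\A$, possibly with a smaller $\xi$.
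\end{lemma}

\begin{proof}
We may assume that $\A$ is not of Feigenbaum type. Take $V$ as in (R2), with small components, and let $R$ be its first return map. By Proposition~\ref{known}(i), the pull-backs of components of $V$ that meet $\A$ are small. So they contain no critical point outside $\A$. Call a return domain meeting $\A$ \emph{regular} if it contains no critical point. Then $R$ maps each regular domain diffeomorphically onto a component of $V$.

By minimality, the number of consecutive regular returns of points of $\A\cap V$ is bounded. Let $y$ realize the maximum $k\ge0$, say $R^k(y)=f^s(y)\in V_c$. Let $T\ni y$ be the interval that $f^s$ maps diffeomorphically onto $V_c$. It is nice and contained in $V$. By maximality of $k$, the set $f^s(\A\cap T)$ lies in the return domain containing $c$, which is $\xi$-well inside $V_c$. By the Koebe principle, it remains to bound $\sum_{i<s}|f^i(T)|$ independently of $V$.

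For $j<k$ write $T_j=R^j(T)\subset L^j\subset V^j$, where $L^j$ is a regular domain and $V^j$ is a component of $V$. Put $a_j=B(T_j,V^j)$. We have $B(L^j,V^j)\le b:=(1+2\xi)/\xi^2$, and $T_{k-1}=L^{k-1}$, so $a_{k-1}\le b$.

In M\"obius coordinates with $V^j=(0,\infty)$, $L^j=(u,v)$ and $T_j=(x,z)$,
$$
\frac{B(T_j,V^j)}{B(T_j,L^j)}=\frac{(x-u)(v-z)}{x(v-u)}\le\frac{v-u}{v}\le\theta:=\frac b{1+b}.
$$
Until its return, the iterates of $L^j$ are small and pairwise disjoint. So \eqref{cross} gives
$$
B(f^i(T_j),f^i(L^j))\le e^\eta a_{j+1}\qquad(j\le k-2)
$$
for all $i$ less than the return time, where $\eta\to0$ as $V$ shrinks. For small $V$ we get $a_j\le\theta e^\eta a_{j+1}\le\sqrt\theta\,a_{j+1}$, and also $|f^i(T_j)|\le e^\eta a_{j+1}|f^i(L^j)|$. Therefore
$$
\sum_{i<s}|f^i(T)|\le|I|\Big(1+e^\eta\sum_ja_j\Big),
$$
which is bounded.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{B} for minimal sets}]
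Suppose a minimal set $\A$ has a density point $x$. By Proposition~\ref{known}(ii), $\A$ contains a critical point. Take $T$ from Lemma~\ref{free}, and let $T'$ be the convex hull of $\A\cap T$. Let $H$ be obtained from $T'$ by adding a collar of length $\xi|T'|/2$ on each side. Apply Lemma~\ref{transfer} to the first entry $f^n(x)\in T$.

The interval $f^n(J)$ contains one of the collars. This collar misses $\A\supset f^n(\A)$ and occupies a definite fraction of $H$. So $\lambda(J\setminus\A)/|J|$ is bounded away from zero. But $J$ shrinks to $x$ as $|T|\to0$, a contradiction.
\end{proof}

\section{Li-Yorke pairs and scrambled sets}

The deductions from Theorem~\ref{full} in this section follow \cite{Ba,BJ}.

\begin{proof}[\textbf{Proof of Theorem~\ref{A}}]
(a) Let $A=f^{-n}(f^n(A))$ for all $n$, with $\lambda(A)>0$. The set $A'=A\setminus f^{-1}(A)$ satisfies the same identities and is disjoint from $f^{-1}(A')$. It follows that $f^n(A')$ is disjoint from its own preimage for every $n$. This is impossible for a set of nearly full measure, so $\lambda(A')=0$ by Theorem~\ref{full}. Thus $A$ is forward invariant up to a null set, and it has full measure by Theorem~\ref{full} again. So $\lambda$ is exact, and $\lambda_2$ is ergodic by \cite[Lemma 18]{BJ}.

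Suppose one of the two limit relations fails on a set of positive measure. Then there are $\eta>0$ and a set $A$ of positive measure such that, for all large $n$, the set $f^n(A)$ either misses the $\eta$-neighborhood of $z_n$ or has diameter less than $|I|-\eta$. Both contradict Theorem~\ref{full}.

(b) If $\mu$ is an acip, then $\mu$-almost every point lies in its own $\omega$-limit set. Cantor attractors are minimal, hence null. So $\mu$-almost no point is attracted to one, and by Proposition~\ref{known}(iii) there is none. The set where the density of $\mu$ is positive is forward invariant up to a null set, so $\mu$ is equivalent to $\lambda$ by Theorem~\ref{full}. Hence $\mu\times\mu$ is an ergodic invariant probability equivalent to $\lambda_2$, and almost every orbit is dense.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{B} for scrambled sets}]
Let $S$ be scrambled with $\lambda(S)>0$. It contains at most one asymptotically periodic point. So we may assume that all its points have the same infinite attractor $\A$ as $\omega$-limit set.

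If $\A$ is a cycle of intervals, take $Q$ and $n_k$ from Proposition~\ref{large}. By transitivity, some $f^j$ maps two disjoint subintervals of $Q$ diffeomorphically onto the same interval. For large $k$, the map $f^j$ is then not injective on $f^{n_k}(S)$. So two points of $S$ have a common image, a contradiction.

If $\A$ is a Cantor set, Proposition~\ref{known}(iv) gives $x,y\in S$ and $n<m$ with $f^n(x)=f^m(y)$. Here $x\ne y$, so $\liminf_i|f^{i+m-n}(y)-f^i(y)|=0$. Then $\omega(y)=\A$ contains a periodic point, contrary to minimality.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{C}}]
By Proposition~\ref{known}(iii) and (v), it suffices to find $\eps$ for each of the finitely many infinite attractors $\A$ that are not adding machines. For a cycle of intervals, $\eps=\rho/3$ works by Proposition~\ref{large}.

Let $\A$ be a Cantor set. It has a clopen partition for which the subshift of itineraries is infinite, since otherwise it would be an inverse limit of periodic orbits. Take $\eps$ so that the pieces are more than $4\eps$ apart. If the assertion fails, there are $n_0$ and a set $E$ of positive measure such that all $y\in E$ satisfy $\omega(y)=\A$ and
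$$
|f^n(y)-z_n|<\eps,\qquad\dist(f^n(y),\A)<\eps\qquad(n\ge n_0).
$$
For each $n\ge n_0$, the same piece is then nearest to all points of $f^n(E)$. By Proposition~\ref{known}(iv), applied to $f^{n_0}(E)$, this sequence of pieces is eventually periodic. Every itinerary in $\A=\omega(y)$ is a limit of its shifts, so there are only finitely many itineraries. This is a contradiction.

The last assertion follows from Proposition~\ref{known}(v) and Fubini's theorem.
\end{proof}

\section{Typical pairs in the absence of an acip}

\subsection{The optimal constant}

\begin{proof}[\textbf{Proof of Theorem~\ref{D}}]
Let $T(\theta)=\int_0^\theta(1+\frac{256}{35}\sin^8s)\,ds$. This function is odd, and $T(\theta+\pi)=T(\theta)+3\pi$. So $f(\sin\theta)=\sin T(\theta)$ defines a real analytic map of $[-1,1]$. Its two critical points are non-degenerate and are mapped to the periodic orbit $\{\pm1\}$, so there is no Cantor attractor. Since $T'>1$ outside $\pi\mathbb Z$, the map $f$ is topologically mixing.

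Modulo $\pi$, the map $T$ has three full branches on $[-\pi/2,\pi/2]$. Its only neutral point is $0$, where $T(\theta)-\theta\asymp\theta^9$. Let $X$ be the union of the two outer branch domains and let $R$ be the return time to $X$. It is classical \cite{Th} that the branches of all iterates of the return map are onto components of $X$, with uniformly bounded distortion. Also, $\{R=j\}$ has measure $\asymp j^{-9/8}$ in each component. Put $u_n=\lambda(X\cap T^{-n}(X))$.

The sets $X\cap T^{-i}(X\cap\{R>n\})$, $0\le i\le n$, are disjoint, so $\sum_{i\le n}u_i\le Cn^{1/8}$. Let $M=\lceil n^{1/4}\rceil$. The points whose first $M$ return times are all at most $n$ have measure at most $C(1-cn^{-1/8})^M$. Any other point of $X\cap T^{-n}(X)$ makes an excursion of length at least $n/M$ before time $n$. Hence
$$
u_n\le Ce^{-cn^{1/8}}+C\sum_{\substack{i+j+l=n\\ j\ge n/M}}u_i\,j^{-9/8}\,u_l\le Cn^{-19/32},
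$$
and $\sum u_n^2<\infty$.

A compact set not containing $0$ is covered by finitely many sets $T^{-i}(X)$. By the Borel-Cantelli lemma, almost every pair in $X^2$ visits its square only finitely often. So $\min(|f^n(x)|,|f^n(y)|)\to0$ on an invariant set of positive measure, and by ergodicity almost everywhere. Thus $\limsup_n|f^n(x)-f^n(y)|\le1$ almost everywhere. Theorem~\ref{A} gives equality.
\end{proof}

\subsection{A cascade of saddle-nodes}
From now on $f(x)=x^2+t$, with $t$ close to $-7/4$, the parameter at which period three appears. Let $\alpha<0$ be the orientation reversing fixed point. We suppress the dependence on $t$.

Let $V_1\ni0$ be the central return domain to $(\alpha,-\alpha)$, and let $W_1\ni0$ be the central return domain to $V_1$. Both have return time $3$, and one checks that $f^9(V_1)=I$. For $t=-7/4$, the return domains to $V_1$ have dense union in $V_1$, by Proposition~\ref{known}(ii). Their closures are pairwise disjoint and lie in $V_1$, because the orbit of $\partial V_1$ does not return to $\overline{V_1}$. Fix three of them to the right of $W_1$, called $\hat P$ and $L_1<L_1^+$. They persist for nearby $t$. Let $P\subset\hat P$ be the interval which returns onto $W_1$. It is nice, and its closure lies in $\hat P$.

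\begin{definition}
A \emph{configuration} consists of a compact parameter interval $\Delta$ with a distinguished endpoint $t_*$, and of intervals $V=(-v,v)\subset V_1$, $W=(-w,w)$, $L$, $L^+$ and $Z$. These depend continuously on $t\in\Delta$ and satisfy the following conditions, with all times independent of $t$.
\begin{itemize}
\item[(C1)] The orbit of $v$ lands on $\alpha$, and $f^n(v)\notin\overline V$ for $n\ge1$.
\item[(C2)] $W<L<L^+$ are return domains to $V$. The orbits of $W$, $\pm L$ and $\pm L^+$ avoid $\hat P$ until they return.
\item[(C3)] Let $p$ be the return time of $W$, and let $g=\pm f^p$, with the sign that makes $g$ increasing on $[0,w]$; thus $g(w)=v$. Then $\gamma=\min_{[0,w]}(g(x)-x)$ is zero at $t_*$ and positive on the rest of $\Delta$.
\item[(C4)] $Z\subset L^+$ is mapped diffeomorphically onto $P$ by its first entry to $P$.
\end{itemize}
Call a diffeomorphism $\phi$ \emph{$K$-bounded} if $1/K\le|D\phi|\le K$ and $|D^2\phi|\le K$. The configuration is \emph{$K$-bounded} if, for all $t\in\Delta$:
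\begin{itemize}
\item $f^{p-1}|_{f(W)}$ and the return maps on $L$ and $L^+$ are $K$-bounded;
\item the mutual distances of $W$, $L$ and $L^+$ are at least $1/K$;
\item the map in (C4) has derivative at most $K$ in absolute value.
\end{itemize}
\end{definition}

The intervals $V_1,W_1,L_1,L_1^+$ give a first configuration, with $g=-f^3$, $t_*=-7/4$ and $\Delta$ to the right of $t_*$. It is $K_1$-bounded for some $K_1$.

Since $f$ is even, $g^j=\pm f^{jp}$. For $t\ne t_*$ and $x\in W$, let $e(x)$ be the least $j$ with $g^j(x)\notin W$. It is non-increasing in $|x|$. Put $Y=e(0)$. Define $w_{-1}=v$, and $w_j>0$ by $g(w_j)=w_{j-1}$ for $0\le j<Y$. Put $D_j=[w_j,w_{j-1})$, so that $g(0)\in D_{Y-1}$. Let $\sigma(x)$ be the time of first entry to $W$, for $x$ in the interval of points with bounded orbit.

The next two lemmas are proved in the appendix.

\begin{lemma}\label{channel}
Consider a $K$-bounded configuration. After shortening $\Delta$, the following hold for $t\in\Delta\setminus\{t_*\}$.
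\begin{itemize}
\item[(a)] The minimum $\gamma$ is attained at one point $q\in(g(0),w)$, and $g(x)-x\ge c(x-q)^2$ on $[0,w]$.
\item[(b)] $\lambda\{\sigma>s\}\le C\vartheta^s$, where $\vartheta<1$.
\item[(c)] $g(0)\ge1/(4K)$, and $g(x)-x\le\gamma+C_K(x-q)^2$ on $[0,w]$.
\item[(d)] $g^j:D_j\to D_0$ has distortion at most $C_K$ for $j\le Y-2$. If $g^Y(0)\in L$, then $g^{Y-1}$ is $C_K$-bounded on $[g(0),w_{Y-2}]$.
\end{itemize}
Here $c,C,\vartheta$ depend on the configuration but not on $t$, and $C_K$ depends only on $K$.
\end{lemma}

\begin{lemma}\label{step}
Given such a configuration and $N\ge1$, for every sufficiently large $Y$ there is a new configuration, denoted with primes, with $\Delta'\subset\Delta\setminus\{t_*\}$ and the following properties. For $t\in\Delta'$ we have $e(0)=Y$ and $V'=(-w_{Y-1},w_{Y-1})$. The successive visits to $V$ of the orbit of $0$ begin with $Y$ visits to $W$, then $N$ visits to $\pm L$, then one to $V'$, which is its first return to $V'$. The new configuration is $K'$-bounded, where $K'\ge K+1$ depends only on $K$ and $N$.
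\end{lemma}

The essential point is that $K'$ does not depend on $Y$. We iterate Lemma~\ref{step}, marking the $k$-th configuration by the index $k$. At each stage we first shorten $\Delta_k$. Next we choose $N_k$, which determines $K_{k+1}$. Last, we choose $Y_k>Y_{k-1}$ so large that
\begin{equation}\label{choice}
Y_k\ge kK_k,\qquad\varphi(s)\le\frac1{2K_{k+1}}\quad\text{for all }s\ge Y_k.
\end{equation}
Take $t\in\bigcap_k\Delta_k$.

\begin{proposition}\label{limit}
For any choice of the $N_k$, the map $f$ has all the properties listed in Theorem~\ref{E} before {\rm(a)}. The branches of all $f^n$ over $P$ are diffeomorphisms onto $P$ with uniformly bounded distortion.
\end{proposition}

\begin{proof}
Points of $V_{k+1}$ need at least $Y_k$ iterates to return to it, so $J=\bigcap V_k$ never meets its iterates. If $J\ne\{0\}$, then all iterates of $f$ are monotone on $f(J)$, so $0$ is asymptotically periodic. As $f^{p_k}(0)\in V_k$, the compact set $J$ would then contain a periodic point, which is impossible. Thus $J=\{0\}$, and $0$ is recurrent and not periodic.

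Consequently all periodic orbits are repelling and the preimages of $0$ are dense. So every interval has an iterate containing some $V_k$. By (C4), further iterates contain $P$, $W_1$, $V_1$ and finally $I$. Hence $f$ is topologically mixing on $I$, and by \cite{Ly2} it has no Cantor attractor. By (C2) the critical orbit avoids $\hat P$, and the Koebe principle gives the last assertion.

Let $\Theta_k=(-g_k(0),g_k(0))$, so that $|\Theta_k|\ge1/(2K_k)$ and $e\ge Y_k-1$ on $\Theta_k$. For $x\in\Theta_k$ and $n\le Y_k$, the interval $f^n([0,x])$ is mapped into $V_k$ by some iterate. So it is shorter than $\delta$ when $k$ is large. A neighborhood of $x$ on which $f^n$ is a diffeomorphism cannot contain $0$. Therefore $k_\delta>Y_k$ on $\Theta_k$. For $Y_k\le s\le Y_{k+1}$, the set $\Theta_{k+1}$ now gives \eqref{tail}, by \eqref{choice}.

Suppose there is an acip. It is equivalent to $\lambda$, as in the proof of Theorem~\ref{A}. Its restriction to $P$ is invariant under the first return map, which has full branches and bounded distortion of all iterates. So its density on $P$ is bounded below, and by Kac's formula the return time to $P$ is Lebesgue integrable. But the points of $P$ whose first return to $V_1$ lies in $\Theta_k$ have measure at least $c/K_k$. By (C2), their return time to $P$ is at least $Y_k\ge kK_k$. This is a contradiction.
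\end{proof}

\subsection{A conservative square}

\begin{lemma}\label{sum}
Fix a configuration as in Lemma~\ref{channel}, and let $M>0$. If $N$ is large enough, then $\sum_n\lambda(f^{-n}(P))^2\ge M$ for all $t\in\Delta'$, whatever the value of $Y$.
\end{lemma}

\begin{proof}
All constants in this proof are independent of $N$, $Y$ and $t$.

\textbf{Step 1: an induced map.} For $x\in W$ put
$$
\psi(x)=g^{e(x)}(x)\in D_0,\qquad\tau(x)=p\,e(x)+\sigma(\psi(x)),\qquad\Phi(x)=f^{\tau(x)}(x)\in W.
$$
By Lemma~\ref{channel}(d), the exit map from $[g(0),v)$ to $D_0$ pulls back a set $E$ to a set of measure at most $C\lambda(E)$. Since $g$ has a quadratic fold, $\lambda(\psi^{-1}(E))\le C\lambda(E)^{1/2}$. By Lemma~\ref{channel}(b),
\begin{equation}\label{exp}
\lambda\{\sigma\circ\psi>s\}\le C\vartheta^{s/2}.
\end{equation}
We remove the hole $H=\{\sigma\circ\psi\ge N\}$ from the domain of $\Phi$. Its measure tends to $0$ as $N\to\infty$.

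Let $\hat W=(-\inf L,\inf L)$. Suppose $\Phi^m(x)=f^n(x)$ is defined. We claim that the pull-back of $\hat W$ along $x$ is diffeomorphic. Otherwise one of its intervals contains both $0$ and $y=f^i(x)$, for some $i<n$. Then $0$ and $y$ visit the same return domains to $V$ before time $n-i$. The last of these is not $W$, and $f^{n-i}(0)\notin\pm L$. So the common sequence of domains begins with $Y$ times $W$, followed by $N$ times $\pm L$. Hence $\sigma(\psi(y))\ge N$. But $\psi(y)=\psi(\Phi^l(x))$ for some $l<m$, so $\Phi^l(x)\in H$, a contradiction.

All branches of $\Phi^m$ are therefore onto $W$, with distortion bounded by a constant $\kappa$. In particular,
\begin{equation}\label{push}
\lambda(\Phi^{-m}(E))\le\kappa\lambda(E)\qquad(E\subset W,\ m\ge0).
\end{equation}

\textbf{Step 2: the times lie in a planar box.} By Lemma~\ref{channel}(a), a $g$-orbit takes at most $C/d$ steps to go from $0$ to $q-d$, or from $q+d$ to $w$. (Count the steps in each dyadic interval around $q$.) Let $b(x)=1$ if $|x|<q$, and $b(x)=0$ otherwise. Then $|e(x)-Yb(x)|\le C/\big||x|-q\big|$. Together with \eqref{exp}, this gives
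$$
\tau=a+pYb,\qquad\lambda\{|a|>s\}\le C/s .
$$

Let $J$ be the largest integer with $2^J\kappa\lambda(H)\le|W|/8$. Let $m=2^j$ with $1\le j\le J$. By \eqref{push}, $\Phi^m$ is defined outside a set of measure at most $|W|/8$. For a large constant $C_1$, the points with $|a\circ\Phi^i|>C_1m$ for some $i<m$ also have measure at most $|W|/8$. Moreover,
$$
\sum_{i<m}\int\min(|a\circ\Phi^i|,C_1m)\,d\lambda\le Cm\log m.
$$
By Markov's inequality, there is a set of measure at least $|W|/2$ on which $\Phi^m$ is defined and $\sum_{i<m}|a\circ\Phi^i|\le C_2j2^j$. On this set, the $m$ distinct times corresponding to $\Phi,\dots,\Phi^m$ all belong to
$$
E_j=\{a+pYb:\ a,b\in\mathbb Z,\ |a|\le C_2j2^j,\ 0\le b\le2^j\},\qquad\#E_j\le Cj4^j.
$$

\textbf{Step 3: summation.} Let $u_n$ be the total length of the branches of iterates of $\Phi$ that coincide with $f^n$. By Step 2, $\sum_{n\in E_j}u_n\ge2^j|W|/2$. Put $h=\sum_{j\le J}(j2^j)^{-1}\mathbf 1_{E_j}$. Then
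$$
\sum_nu_nh_n\ge c\sum_{j\le J}\frac1j,\qquad
\sum_nh_n^2\le2\sum_{i\le j\le J}\frac{\#E_i}{i2^i\,j2^j}\le C\sum_{j\le J}\frac1j .
$$
By the Cauchy-Schwarz inequality, $\sum u_n^2\ge c\log J$.

Finally, $g^{-1}(Z)\subset W$ has measure bounded below and is mapped into $P$ by a fixed iterate $f^l$. So $\lambda(f^{-n-l}(P))\ge cu_n$. As $J\to\infty$ with $N$, the lemma follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{E}(a)}]
Choose $N_k$ by Lemma~\ref{sum} with $M=k$. For the limit map, the sets $A_n=f^{-n}(P)$ satisfy $\sum\lambda(A_n)^2=\infty$. Bounded distortion gives $\lambda(A_n\cap A_{n+m})\le C\lambda(A_n)\lambda(A_m)$. By the Kochen-Stone lemma \cite{KS}, the set $\mathcal G$ of pairs that visit $P\times P$ infinitely often has positive measure.

Let $\mathcal W$ be a forward invariant set with $\lambda_2(\mathcal W\cap\mathcal G)>0$. By the strong density theorem \cite[Chapter IV]{Sa}, some point of $\mathcal G$ is a density point of $\mathcal W$ with respect to arbitrary rectangles parallel to the axes. This point lies in arbitrarily small components of the sets $A_n\times A_n$. These are rectangles, mapped onto $P\times P$ with bounded distortion. Hence $\mathcal W$ contains almost all of $P\times P$, and so almost all of $I^2$.

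Taking $\mathcal W=\mathcal G$, we see that $\mathcal G$ has full measure in $I^2$. Therefore every forward invariant subset of $I^2$ is null or conull. It follows that almost every pair visits any given set of positive measure infinitely often. This gives both conservativity and dense orbits.
\end{proof}

\subsection{A square without dense typical orbits}

\begin{proof}[\textbf{Proof of Theorem~\ref{E}(b)}]
Take $N_k=1$ for all $k$. Then the whole sequence $(K_k)$ is known in advance. Below, $C_k$ is an increasing unbounded sequence of sufficiently large constants, determined by $(K_k)$ and the first configuration. We shorten $\Delta_k$ so that $\gamma_k\le C_{k+3}^{-160}$ on it.

Let $S_m$ be the time of the $m$-th return to $P$. We claim that, for large $m$,
\begin{equation}\label{anti}
\max_n\lambda\{x\in P:S_m(x)=n\}\le m^{-2.3}.
\end{equation}

\textbf{Step 1: three families of branches.} For $1\le j\le Y_l-2$, let $\omega_{l,j}$ be the set of points of $P$ whose first return to $V_1$ lies in $D_{l,j}\cap g_l^{-j}(Z_l)$. By (C2) and (C4), it is a return domain to $P$, with return time $n_l+jp_l$ for some $n_l$ independent of $j$. By Lemma~\ref{channel}(d) and $|Z_l|\ge|P|/K_l$,
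$$
|D_{l,j}|/C_l\le|\omega_{l,j}|\le C_l|D_{l,j}|.
$$

Given a large $m$, choose $k$ with $C_{k+2}\le m^{1/100}<C_{k+3}$, and put $\eta=m^{-4/5}$. Let $l\in\{k,k+1,k+2\}$. Then $\gamma_l\le\eta^2$. Also $q_l+\eta<w_{l,0}$, by Lemma~\ref{channel}(c) applied at $x=w_{l,0}$. Let
$$
\mathcal F_l=\{\omega_{l,j}:\ q_l\le w_{l,j}\le q_l+\eta\}.
$$
The corresponding intervals $D_{l,j}$ cover $[q_l+\gamma_l,q_l+\eta]$. By Lemma~\ref{channel}(c), each has length at most $2C_l\eta^2$. Hence
\begin{equation}\label{fam}
\sum_{\omega\in\mathcal F_l}|\omega|\ge\tfrac12m^{-0.81},\qquad
\max_{\omega\in\mathcal F_l}|\omega|\le4m^{-0.77}\sum_{\omega\in\mathcal F_l}|\omega| .
\end{equation}
The three families are disjoint. Since $p_{l+1}\ge Y_lp_l$, the sum of the return times of three domains, one from each family, determines the domains.

\textbf{Step 2: proof of \eqref{anti}.} Code points of $P$ by the word formed by their first $m$ return domains. By bounded distortion and \eqref{fam}, the words that omit one of the families have total measure at most $C(1-cm^{-0.81})^m$.

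In every other word, mark the first letter from each family. Call two words equivalent if they differ only by replacing marked letters with letters of the same family. By Step 1, each class contains at most one word with $S_m=n$. By bounded distortion, the measures of the words in a class are proportional, up to a fixed factor, to the products of the lengths of their three marked letters. So by \eqref{fam}, a single word carries at most a fraction $Cm^{-2.31}$ of the measure of its class. This proves \eqref{anti}.

\textbf{Step 3: conclusion.} By \eqref{anti},
$$
\sum_{n\ge1}\lambda(P\cap f^{-n}(P))^2\le2\sum_{1\le m'\le m}\sum_n\lambda\{S_{m'}=n\}\,\lambda\{S_m=n\}\le C\sum_mm^{-1.3}<\infty .
$$
So almost every pair in $P\times P$ returns to it only finitely often, and $f_2$ is not conservative. By non-singularity, almost every pair in $I^2$ visits $P\times P$ only finitely often, so its orbit is not dense. Almost every pair is Li-Yorke by Theorem~\ref{A} and Proposition~\ref{limit}.
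\end{proof}

\section{Appendix}

\subsection{Proof of Lemma~\ref{channel}}
(a) At $t_*$, a zero $q$ of $g(x)-x$ lies in $(0,w)$ and satisfies $Dg(q)=1$ and $g(0)<q$. Since the Schwarzian derivative is negative, $Dg$ has no positive local minimum, so $q$ is the only zero. If $D^2g(q)=0$, then $D^3g(q)<0$, contradicting $g(x)\ge x$. Thus the minimum is unique and non-degenerate, and (a) follows for $t$ near $t_*$.

(b) A quadratic map has at most one non-repelling cycle, and at $t_*$ this cycle meets $W$. By Proposition~\ref{known}(ii), orbits that avoid a slightly smaller interval are uniformly expanding. This persists for nearby $t$. So $f^s$ has uniformly bounded distortion on each component of $\{\sigma>s\}$.

The image of such a component has its endpoints in a finite set, formed by the orbits of $\pm w$ and of the two extreme points with bounded orbit. This set moves continuously with $t$. Each of the finitely many possible non-degenerate images contains an interval that enters $W$ within a bounded time, locally uniformly in $t$. Hence $\lambda\{\sigma>s+s_0\}\le(1-c)\lambda\{\sigma>s\}$ for suitable $s_0$ and $c>0$.

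(c) On $[0,w]$ we have $2x/K\le Dg(x)\le2Kx$, and $|D^2g|$ is bounded in terms of $K$. Taylor's formula at $q$ gives the second assertion. From $Dg(q)=1$ we get $q\ge1/(2K)$. Evaluating $x\le g(x)\le g(0)+Kx^2$ at $x=1/(2K)$ gives $g(0)\ge1/(4K)$.

(d) By (c), $|D^2g/Dg|$ is bounded on $[g(0),w]$ in terms of $K$. The intervals $D_j$ are disjoint, so Denjoy's estimate gives the first assertion. For the same reason, $g^{Y-2}$ has bounded distortion on $T=[g(0),g^2(0)]$. We have $|T|\ge g(0)^2/K$. The image of $T$ is $[g^{Y-1}(0),g^Y(0)]$, which has length at least $\dist(W,L)\ge1/K$. So $Dg^{Y-2}$ is bounded above and below on $T$. Moreover,
$$
\Big|\frac{D^2g^{Y-2}}{Dg^{Y-2}}\Big|\le\sup_{[g(0),w]}\Big|\frac{D^2g}{Dg}\Big|\sum_{i<Y-2}Dg^i\le C_K\sum_{i<Y-2}\frac{|g^i(T)|}{|T|}
$$
is bounded in terms of $K$. Since $[g(0),w_{Y-2}]\subset T$ is mapped by $g^{Y-2}$ into $[g(0),w]$, one more application of $g$ gives (d). \qed

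\subsection{Proof of Lemma~\ref{step}}
Let $R$ be the first return map to $V$. Let $L_{(N)}\subset L$ be the interval that $(R|_L)^N$ maps onto $V$. At $t_*$ the $g$-orbit of $0$ stays in $W$. For large $Y$, let $t_1\in\Delta$ be the parameter closest to $t_*$ with $e(0)\le Y-1$. Then $g^Y(0)=v$ at $t_1$, while $g^Y(0)<w$ at $t_*$. So on some parameter interval between them, $g^Y(0)$ crosses $L_{(N)}$ from one end to the other.

On this interval $e(0)=Y$. Put $v'=w_{Y-1}$ and $h=\pm(R|_L)^N\circ g^Y$, with the sign that gives $h$ a minimum at $0$. Then $h(0)$ crosses $V$. Restrict to a parameter interval on which $h(0)$ goes from $v'$ to $0$, staying strictly between them in the interior. Define $w'\in[0,v')$ by $h(w')=v'$, with $h$ increasing on $[0,w']$.

The continuous function $\min_{[0,w']}(h(x)-x)$ is positive at the start of this parameter interval. It is negative at the end, where $h(0)=Dh(0)=0$. Let $t_*'$ be its first zero, and let $\Delta'$ be a short interval ending at $t'_*$, on the positive side. This gives (C3), with $g'=h$.

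The orbit of $v'$ meets $\overline V$ only at $\pm w_{Y-2},\dots,\pm w_0,\pm v$, which gives (C1). Since $v'\le g(0)$, the interval $W'=(-w',w')$ is the central return domain to $V'$, and its orbit is as described in the lemma.

Now $g^Y$ maps $(0,v')$ diffeomorphically onto $(g^Y(0),v)\supset\overline{L^+}$. Consider the points $x\in(0,v')$ with
$$
g^Y(x)\in L^+,\qquad R(g^Y(x))\in L\cup L^+,\qquad R^2(g^Y(x))\in V'.
$$
They form two return domains to $V'$, lying to the right of $W'$, which we call $L'<L'^+$. Condition (C2) is inherited. Let $Z'\subset L'^+$ be the interval that returns onto $(0,v')\cap g^{-Y}(Z)$. This gives (C4).

It remains to check boundedness. By Lemma~\ref{channel}(d), on $V'$ we have $g^Y=\phi\circ f$, where $\phi$ is bounded in terms of $K$ alone. The map $g^Y$ sends $W'$ into $L$ and $L'\cup L'^+$ into $L^+$. The map $R\circ g^Y$ sends one of $L',L'^+$ into $L$ and the other into $L^+$. So the mutual distances of $W',L',L'^+$ are bounded below in terms of $K$, and therefore so is $|Df|$ on $L'\cup L'^+$.

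Each map in the definition of boundedness for the new configuration is a composition of boundedly many maps, the number depending only on $N$. These are $f$, $\phi$, $R|_L$, $R|_{L^+}$ and the map in (C4). The required bounds follow, with $K'$ depending only on $K$ and $N$. \qed

\end{document}
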